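\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\tw}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Abelian Closures and the Dynamics of Infinite Non-binary Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
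The abelian closure $\A(\x)$ of an infinite word $\x$ consists of the infinite words whose factors are all anagrams of factors of $\x$. For an aperiodic uniformly recurrent binary word, each of the properties ``$\A(\x)$ equals the shift orbit closure $\Omega(\x)$'' and ``$\A(\x)$ contains only one minimal subshift'' holds exactly when $\x$ is Sturmian. Puzynina and Whiteland asked what these properties mean over $d\geq3$ letters. We determine, up to isomorphism, the aperiodic ergodic systems that such words carry. A system is isomorphic to a uniformly recurrent, uniquely ergodic $d$-ary word with the second property if and only if it is reversible and has entropy less than $\log d$. It is isomorphic to an invariant measure of a uniformly recurrent $d$-ary word with the first property if and only if it has entropy less than $\log d$. On the other hand, a uniquely ergodic word with the first property has entropy zero.
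\end{abstract}

\section{Introduction}

Abelian combinatorics on words studies what remains of a word when the order of the letters inside its factors is forgotten; see the survey \cite{FP}. A basic question is whether the factors can be recovered from this information. It is formalized by the \emph{abelian closure} $\A(\x)$ of an infinite word $\x$: a word $\y$ belongs to $\A(\x)$ if every factor of $\y$ can be rearranged into a factor of $\x$. The abelian closure contains the shift orbit closure $\Omega(\x)$, and recovery is perfect when the two sets coincide. A weaker requirement is that $\A(\x)$ contain only one minimal subshift, so that the factors are determined among uniformly recurrent words.

Over two letters, recovery is exceptional. Karhum\"aki, Puzynina, and Whiteland \cite{KPW18} proved that an aperiodic uniformly recurrent binary word has either property if and only if it is Sturmian. Puzynina and Whiteland \cite{PW} showed that otherwise its abelian closure contains infinitely many minimal subshifts. They asked for a characterization of each of the two properties over larger alphabets \cite[Open Problem~1 and the question following it]{PW}; see also \cite[Problem~92]{FP}.

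Work on these questions has concentrated on generalizations of Sturmian words. The abelian closures of recurrent aperiodic balanced words and of words of minimal complexity are described in \cite{KPW24}, and some of these words satisfy $\A(\x)=\Omega(\x)$. Non-binary Arnoux--Rauzy words never do \cite{KPW24}, although Hejda, Steiner, and Zamboni announced that the abelian closure of the Tribonacci word contains only one minimal subshift \cite{HSZ}. As far as we know, all previously known uniformly recurrent words with either property have at most linear factor complexity.

In this paper we show that the connection with Sturmian words disappears as soon as a third letter is available. There are two obvious restrictions on a uniformly recurrent $d$-ary word with only one minimal subshift in its abelian closure: its entropy is less than $\log d$, and its set of factors is closed under reversal. Our main result says that, up to isomorphism of ergodic systems, there are no others (Theorem~\ref{thm:one}). For example, every Bernoulli shift of entropy less than $\log 3$ is realized by a uniquely ergodic ternary word with this property, whereas binary words realize only rotations of the circle. For the property $\A(\x)=\Omega(\x)$ we determine all possible aperiodic ergodic invariant measures (Theorem~\ref{thm:closed}). We also find an obstruction which separates the two properties (Theorem~\ref{thm:zero}).

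Theorem~\ref{thm:one} is a version of the Jewett--Krieger theorem \cite{Jewett,Krieger} in which the model must be recognizable from the letter counts of its factors. Minimal subshifts carrying arbitrary ergodic measures, without any abelian requirement, were constructed by Shilon and Weiss \cite{SW}. Reconstruction from letter counts has also been studied for finite words \cite{ADMOP}, but there the counts are given with multiplicities.

The main results are stated in Section~\ref{sec:results}. Section~\ref{sec:prelim} introduces our main tool, rigid block systems. In Section~\ref{sec:derived} we give an operation which preserves rigidity and can be iterated, and in Section~\ref{sec:base} we construct rigid systems of almost full entropy. These are combined in Section~\ref{sec:encoding} to prove Theorems~\ref{thm:one} and~\ref{thm:closed}. Theorem~\ref{thm:zero} is proved in Section~\ref{sec:zero}. Section~\ref{sec:conclusions} lists open problems.

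\section{Background and statement of main results}\label{sec:results}

Let $\Sigma_d=\{0,\dots,d-1\}$. The \emph{Parikh vector} of a finite word $u$ is $\Psi(u)=(|u|_a)_{a\in\Sigma_d}$, where $|u|_a$ counts the occurrences of $a$. Words with the same Parikh vector are \emph{abelian equivalent}, written $u\sim v$. An \emph{abelian factor} of a word, or of a set of words, is a word equivalent to one of its factors. The reversal of $u$ is denoted by $u^R$.

\begin{definition}
For $\x\in\Sigma_d^\N$, the set $\Omega(\x)$ (resp., $\A(\x)$) consists of the words $\y\in\Sigma_d^\N$ all of whose factors are factors (resp., abelian factors) of $\x$.
\end{definition}

Both sets are subshifts, that is, closed sets invariant under the shift $\sigma$. The subshift $\Omega(\x)$ is minimal exactly when $\x$ is \emph{uniformly recurrent}, meaning that each factor occurs with bounded gaps.

By a \emph{system} $T$ we mean an invertible measure-preserving transformation of a standard probability space; its entropy is $h(T)$. It is \emph{aperiodic} if its periodic points form a null set. It is \emph{reversible} if $STS=T^{-1}$ for some measure-preserving involution $S$. An \emph{invariant measure of $\x$} is a shift-invariant probability measure on $\Omega(\x)$. We always extend such a measure to two-sided words, and so regard it as a system. If there is only one, then $\x$ is \emph{uniquely ergodic}, and we identify $\x$ with this system. Equivalently, all factors of $\x$ have uniform frequencies. We refer to \cite{DGS} for these notions.

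By \cite{KPW18}, the only aperiodic systems satisfying condition (i) of either of the next two theorems for $d=2$ are the irrational rotations.

\begin{theorem}\label{thm:one}
Let $d\geq3$ and let $T$ be an aperiodic ergodic system. The following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $T$ is isomorphic to a uniformly recurrent, uniquely ergodic word $\x\in\Sigma_d^\N$ such that $\A(\x)$ contains exactly one minimal subshift.
\item $T$ is reversible and $h(T)<\log d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:closed}
Let $d\geq3$ and let $T$ be an aperiodic ergodic system. The following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $T$ is isomorphic to an invariant measure of a uniformly recurrent word $\x\in\Sigma_d^\N$ with $\A(\x)=\Omega(\x)$.
\item $h(T)<\log d$.
\end{enumerate}
\end{theorem}

In particular, uniformly recurrent words with $\A(\x)=\Omega(\x)$ can have at least $(d-\varepsilon)^n$ factors of each length $n$. Unique ergodicity cannot be added to Theorem~\ref{thm:closed}, even for reversible systems:

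\begin{theorem}\label{thm:zero}
For every infinite word $\x$ over a finite alphabet, $\A(\x)$ carries invariant measures of arbitrarily small entropy. Hence a uniquely ergodic word with $\A(\x)=\Omega(\x)$ has entropy zero.
\end{theorem}

The first two theorems share one construction. We build $\x$ from a hierarchy of blocks of three types. Every block of the next level begins and ends with the block of type $0$, and contains it nowhere else. A factor containing an odd number of these blocks must therefore have one end at a boundary of the next level, and its Parikh vector then locates the other end. In this way the abelian factors force the content of a few prescribed places at each level. The remaining places are free, and we use them to encode $T$. The bottom level needs a separate geometric argument, since reserving a letter for the boundaries would limit the entropy to $\log(d-1)$.

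\section{Preliminaries and rigid block systems}\label{sec:prelim}

Let $e_a=\Psi(a)$ for each letter $a$. The \emph{path} of a word is the sequence of Parikh vectors of its prefixes, or any translate of this sequence. Its terms are called \emph{vertices}. Thus the Parikh vectors of the factors are the differences of the vertices.

\begin{definition}
A \emph{block system} $\B$ consists of two palindromes $B_0$ and $B_1$, called the blocks of \emph{type} $0$ and $1$, and a non-empty set $\B_2$ of blocks of type $2$. The words in $\B_2$ are abelian equivalent, and $\B_2$ is closed under reversal. We further require:
\begin{itemize}
\item[(S)] No block is a suffix of another. A common suffix of $B_0$ and another block is a suffix of all blocks. A common suffix of $B_1$ and a block of type $2$ is a suffix of all blocks of type $2$.
\end{itemize}
\end{definition}

We write $\tau(C)$ for the type of a block $C$, and apply $\tau$ termwise to sequences of blocks. A two-sided subshift $Y$ over the alphabet $\B$ is \emph{admissible} if each type occurs with bounded gaps and $Y$ is closed under $(C_i)_i\mapsto(C_{-i}^R)_i$. Let $\A(Y)$ be the set of one-sided words whose factors are all abelian factors of concatenations of sequences in $Y$.

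A word $v\in\{0,1,2\}^*$ \emph{pins} a block $C\in\B_2$ in $Y$ if no block of type $2$ other than $C$ is followed, in a sequence of $Y$, by blocks whose type word is equivalent to $v$.

\begin{definition}
A block system is \emph{rigid} if the following holds for every admissible $Y$ and every $\y\in\A(Y)$.
\begin{itemize}
\item[(R0)] We can write $\y=sC_1C_2\cdots$, where the $C_i$ are blocks and $s$ is a non-empty suffix of a block.
\end{itemize}
Moreover, for every such factorization and every prefix $v$ of $\tau(C_1C_2\cdots)$:
\begin{itemize}[itemsep=0pt]
\item[(R1)] $s$ is a suffix of a block $C$ for which $\tau(C)v$ is an abelian factor of $\tau(Y)$;
\item[(R2)] if $s$ is a suffix of a block of type $2$ and $v$ pins $C$, then $s$ is a suffix of $C$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:rigid}
Conditions (R1) and (R2) also apply to each suffix $C_iC_{i+1}\cdots$ of $\y$. Hence all factors of $\tw=\tau(C_1C_2\cdots)$ are abelian factors of $\tau(Y)$. The same holds for $c\tw$ if all blocks ending in $s$ have the same type $c$.

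When verifying (R1) and (R2), we may assume that $s$ is not a suffix of all blocks. Otherwise (R2) is trivial, and (R1) follows by applying (R1) to $C_1C_2\cdots$ and extending the resulting factor of $\tau(Y)$ to the left.
\end{remark}

\begin{example}\label{ex:letters}
The system $B_0=0$, $B_1=1$, $\B_2=\{2\}$ is rigid.
\end{example}

\section{An operation preserving rigidity}\label{sec:derived}

\subsection{Framed words}

Fix integers $\alpha\geq3$ and $\beta\geq5$. The \emph{inner words} of types $0$, $1$, $2$ are the elements of
\[
\G_0=\{1^\alpha\},\quad \G_1=\{2^\beta\},\quad
\G_2=\{2211\,w\,1122\colon w\in\{1,2\}^*,\ |w|_1=\alpha-3,\ |w|_2=\beta-3\}.
\]
For $G\in\G_a$ we call $0G0$ a \emph{framed word} of type $a$. Each $\G_a$ is closed under reversal, and no inner word is a proper suffix of another.

In this subsection Parikh vectors record only the letters $1$ and $2$. Those of the inner words are $\gamma_0=(\alpha,0)$, $\gamma_1=(0,\beta)$, and $\gamma_2=(\alpha+1,\beta+1)$. Let $F_a$ be the set of Parikh vectors of prefixes (equivalently, suffixes) of words in $\G_a$, and let $F=F_0\cup F_1\cup F_2$. In terms of integer intervals, $F_0=[0,\alpha]\times\{0\}$, $F_1=\{0\}\times[0,\beta]$, and
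\[
F_2=J\cup\big([2,\alpha-1]\times[2,\beta-1]\big)\cup(\gamma_2-J),\qquad J=\{(0,0),(0,1),(0,2),(1,2)\}.
\]

\begin{lemma}\label{lem:address}
Let $u$ and $u'$ be suffixes of $G\in\G_a$ and $G'\in\G_{a'}$. Let $w$ and $w'$ be products of framed words with type words $v$ and $v'$. If $u0w\sim u'0w'$, then either $u\sim u'$ and $v\sim v'$, or else $|u|\geq|G|-2$ and $av\sim a'v'$.
\end{lemma}

\begin{proof}
Counting zeros gives $|v|=|v'|$. Hence $p=\Psi(u)$ and $p'=\Psi(u')$ satisfy
\[
p-p'=\sum_b(|v'|_b-|v|_b)\gamma_b=i(\alpha+1,1)+j(1,\beta+1)
\]
for some integers $i,j$. The vectors $\gamma_b$ are affinely independent, so $p=p'$ implies $v\sim v'$.

Suppose $p\neq p'$. Both points lie in $[0,\alpha+1]\times[0,\beta+1]$. The first coordinate of $p-p'$ has absolute value at least $|i|\alpha$ if $|i|\geq|j|$, and the second at least $|j|\beta$ if $|j|\geq|i|$. So $|i|,|j|\leq1$. Up to exchanging $p$ and $p'$, three cases remain.
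\begin{itemize}[itemsep=0pt]
\item $p-p'=(1,\beta+1)$. Then $p=\gamma_2$ and $p'=\gamma_0$.
\item $p-p'=(\alpha,-\beta)$. Then $p=\gamma_0$ and $p'=\gamma_1$.
\item $p-p'=(\alpha+1,1)$. Then $p=\gamma_2-ke_2$ and $p'=\gamma_1-ke_2$ with $0\leq k\leq 2$.
\end{itemize}
Each listed point lies in only one of the sets $F_b$. Thus $\gamma_a-p=\gamma_{a'}-p'\in\{0,e_2,2e_2\}$, which gives the second alternative.
\end{proof}

\begin{lemma}\label{lem:parse}
Suppose that $\tw\in\{0,1,2\}^\N$ contains both $1$ and $2$ infinitely often, and that its factors are abelian factors of products of framed words. Then $\tw$ is a suffix of an infinite product of framed words.
\end{lemma}

\begin{proof}
A factor of $\tw$ with exactly one zero has its Parikh vector in $F$. A factor with exactly three zeros has Parikh vector at least $\gamma_b$, coordinatewise, for some $b$. In particular $000$ does not occur. Factors without zeros have bounded length.

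Suppose that $u0u'$ occurs, where $u$ and $u'$ are non-empty maximal zero-free factors. Let $a$ be the last letter of $u$, and let $\{a,b\}=\{1,2\}$. If $u'$ begins with $a^jb$, where $j\geq0$, then the factors $0a^jb$ and $a0a^jb$ put both $je_a+e_b$ and $(j+1)e_a+e_b$ in $F$. This is impossible, since the only points of $F$ with a coordinate equal to $1$ are $(0,1)$, $(1,0)$, and $(1,2)$. So $u'$ is a power of $a$, and symmetrically so is $u$.

Since $b$ occurs later, moving to the right we reach a factor $a0a^j00$. The factor $0a^j00$ shows that $a^j$ contains an inner word. Then $\Psi(a0a^j)\notin F$, a contradiction. Thus the zeros of $\tw$ come in pairs, except possibly for its first letter.

By inspection of $F$, a word over $\{1,2\}$ whose prefixes (resp., suffixes) all have Parikh vectors in $F$ is a prefix (resp., suffix) of an inner word. So the initial zero-free segment of $\tw$ is a suffix of an inner word. Any other maximal zero-free segment $u$ occurs as $0u00$. It is therefore both a prefix and a suffix of inner words, and $\Psi(u)\geq\gamma_b$ for some $b$. If $u$ is a power of a letter, it is an inner word. Otherwise it is a prefix of some $G\in\G_2$, it ends in $122$, and $|u|_1\geq\alpha$ or $|u|_2\geq\beta$. The last condition means that $u$ reaches into the final $1122$ of $G$, so $u=G$.
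\end{proof}

\subsection{Derived systems}

\begin{definition}
Let $\B$ be a block system, and let $E_1,\dots,E_\beta\in\B_2$ satisfy $E_{\beta+1-i}=E_i^R$. The \emph{derived system} $\B'$ is given by
\[
B_0'=B_0B_1^\alpha B_0,\qquad B_1'=B_0E_1\cdots E_\beta B_0,\qquad
\B_2'=\{B_0E_1E_2B_1B_1\,W\,B_1B_1E_{\beta-1}E_\beta B_0\},
\]
where $W$ runs over all products, in any order, of $\alpha-3$ copies of $B_1$ and $\beta-3$ blocks of type $2$.
\end{definition}

The type word of each new block is a framed word. To check (S), compare the new blocks from the right. The longest common suffix of $B_0'$ and another new block is $\rho B_0$, and that of $B_1'$ and a new block of type $2$ is $\rho' E_{\beta-1}E_\beta B_0$. Here $\rho$ and $\rho'$ are the longest common suffixes of $B_1$ with $E_\beta$ and with $E_{\beta-2}$. So $\B'$ is a block system.

\begin{proposition}\label{prop:derived}
If $\B$ is rigid, then so is $\B'$.
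\end{proposition}

\begin{proof}
Let $Y'$ be admissible for $\B'$ and let $\y\in\A(Y')$. Splitting the new blocks into old ones gives an admissible $Y$ for $\B$, with $\y\in\A(Y)$.

\medskip\noindent\emph{Condition (R0).}
Write $\y=sC_1C_2\cdots$ over $\B$. By Remark~\ref{rem:rigid} and Lemma~\ref{lem:parse}, $\tw=\tau(C_1C_2\cdots)$ is a suffix of a product of framed words. We claim that the same holds for $c\tw$, where $c$ is the type of some block ending in $s$.

If only one type is possible for $s$, apply the remark and the lemma to $c\tw$. If all three are possible, the claim is clear. Otherwise, by (S), the possible types are $1$ and $2$. Then the claim can fail only if $\tw$ begins with $G0$ or $0G$ for an inner word $G$. Applying (R1) to this prefix gives $\Psi(G)+e_c\in F$ for some $c\in\{1,2\}$, which is false. This proves the claim.

It remains to see that the prescribed blocks $E_i$ are in their places. Such a place is followed by a type word $u0$, where $u$ is either a power of $2$, or a word of $\G_2$ with its first one or two letters removed. Suppose a block of type $2$ is followed in $Y$ by a type word equivalent to $u0$. Since zeros come in pairs, this word is $u'0$ with $u'\sim u$. If $u=2^j$, the block is $E_{\beta-j}$. In the other case, the length of $u'$ shows that the block is $E_1$ or $E_2$, respectively. So $u0$ pins the prescribed block, and (R2) for $\B$ completes the proof of (R0).

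\medskip\noindent\emph{A reduction.}
Now take any factorization $\y=s'C_1'C_2'\cdots$ over $\B'$ in which $s'$ is not a suffix of all new blocks. Split it over $\B$, and let $s$ be the first piece of $s'$. Suppose $s$ is part of an initial $B_0$, or is a common suffix of $B_1$ and the blocks of $\B_2$. Then deleting $s$ does not change the set of new blocks ending in $s'$. So we may assume that $s$ determines its type, and that this type is $1$ or $2$.

The pieces of $s'$ then have type word $u0$, where $u$ is a non-empty suffix of the inner word $G\in\G_a$ of a new block ending in $s'$. Let $v=\tau(C_1'\cdots C_i')$, and let $w$ be the type word of $C_1'\cdots C_i'$ over $\B$. By Remark~\ref{rem:rigid}, $u_10w$ is an abelian factor of $\tau(Y)$ for each suffix $u_1$ of $u$.

An equivalent factor has an odd number of zeros, so exactly one of its ends is a boundary between new blocks. After reversing if necessary, it has the form $u'0w'$. Here $u'$ is a suffix of the inner word of a new block $C''$, and $w'$ comes from the new blocks following $C''$ in $Y'$. Let $a'$ be the type of $C''$, and let $v'$ be the type word of these following blocks.

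\medskip\noindent\emph{Condition (R1).}
Take $u_1=u$ and apply Lemma~\ref{lem:address}. If $av\sim a'v'$, we are done. Otherwise $u\sim u'$, $v\sim v'$, and $a\neq a'$. Then $\Psi(u)\in F_a\cap F_{a'}$, so $u\in\{2,22\}$ and $\{a,a'\}=\{1,2\}$. Thus $s'$ is a suffix of $C''$, and (R1) holds again.

\medskip\noindent\emph{Condition (R2).}
Let $a=2$, and suppose that $v$ pins $C'$ in $Y'$. If $3\leq|u_1|\leq|G|-3$, then Lemma~\ref{lem:address} gives $u'\sim u_1$ and $v'\sim v$. Since $\Psi(u_1)$ lies only in $F_2$, we get $a'=2$, and hence $C''=C'$. So each such $u_1$ is equivalent to a suffix of the inner word of $C'$. All words of $\G_2$ have the same first three and last three letters, so $u$ itself is a suffix of that inner word.

Finally, consider a piece of $s'$ of type $2$ lying in $W$, followed by the type word $u_10w$. Suppose a block of type $2$ is followed in $Y$ by an equivalent type word. That word does not begin at a boundary between new blocks, so it ends at one. The preceding argument shows that the block lies in $C'$, at the same position as our piece. Hence $u_10w$ pins this sub-block of $C'$ in $Y$. By (R2) for $\B$, our piece is a suffix of it. All other pieces are prescribed, so $s'$ is a suffix of $C'$.
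\end{proof}

\subsection{Iterating the operation}

Let $\B^0,\B^1,\dots$ be block systems, each derived from the preceding one, with parameters which may vary. We call the elements of $\B^k$ the \emph{$k$-blocks}, and write $B_0^{(k)}$ and $B_1^{(k)}$ for those of types $0$ and $1$. Since $B_0^{(k)}$ is a prefix of $B_0^{(k+1)}$, the word $\x=\lim_k B_0^{(k)}$ exists.

\begin{proposition}\label{prop:tower}
Suppose that $\B^0$ is rigid.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The word $\x$ is uniformly recurrent, and $\Omega(\x)$ is the only minimal subshift in $\A(\x)$.
\item If at each step the list $E_1,\dots,E_\beta$ contains all blocks of type $2$, then every block is a factor of $\x$, and $\A(\x)=\Omega(\x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $(k+1)$-block contains $B_0^{(k)}$. The word $B_0^{(k+2)}$ contains, in its interior, $B_0^{(k)}B_0^{(k)}$, $B_1^{(k)}$, and the prescribed $k$-blocks $E_i$. Let $Y_k$ consist of the two-sided sequences of $k$-blocks whose finite segments all occur in the decompositions of the palindromes $B_0^{(j)}$, $j>k$. By these observations, $Y_k$ is admissible and $\A(\x)\subseteq\A(Y_k)$. So, by Proposition~\ref{prop:derived}, each $\y\in\A(\x)$ is a suffix of a product of $k$-blocks, for every $k$.

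It follows that $\y$ contains each $B_0^{(k)}$ with bounded gaps. Thus $\x$ is uniformly recurrent and $\Omega(\x)\subseteq\Omega(\y)$, which proves (i).

In (ii), every $k$-block occurs in $B_0^{(k+2)}$. For large $k$, a given factor of $\y$ lies inside a single $(k+1)$-block, or inside the word $B_0^{(k)}B_0^{(k)}$ around a boundary between two of them. In both cases it is a factor of $\x$.
\end{proof}

\begin{example}
Start from Example~\ref{ex:letters} and take $\alpha=3$, $\beta=5$ at each step. There is then only one block of type $2$ at each level. So the fixed point $\x$ of
\[
0\mapsto01110,\qquad 1\mapsto0222220,\qquad 2\mapsto022112211220
\]
satisfies $\A(\x)=\Omega(\x)$.
\end{example}

\section{Rigid systems of almost full entropy}\label{sec:base}

In this section we prove the following statement.

\begin{proposition}\label{prop:base}
Let $d\geq3$ and $h<\log d$. For arbitrarily large $L$, there is a rigid block system over $\Sigma_d$ with at least $e^{hL}$ non-palindromic blocks of type $2$, such that these blocks have length $L$ and $\gcd(L,|B_1|)=1$.
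\end{proposition}

\subsection{The blocks and their geometry}

Let $\one=(1,\dots,1)\in\Z^d$. Fix an even $\ell\geq4$, and put $m=8\ell$ and $t=30m$. Define
\[
H=2^m\,0^{3m}\,3^{3m}\cdots(d-1)^{3m}\,2^m\,1^{3m}\,2^m,\qquad
b=22\,0^4\,3^4\cdots(d-1)^4\,2\,1^4\,2,
\]
where the letters $3,\dots,d-1$ are absent if $d=3$. Let $P_0$, $P_1$, $P_2$ be the words in $Hb^*$ with Parikh vectors $t\one$, $4t\one$, $10t\one$. Let $\D$ be the set of words with Parikh vector $\ell\one$ that begin and end with $2$. For $r\geq1$, put $n=20t+r\ell$ and $L=dn$. Choose $K\geq1000L$ with $K+8dt$ coprime to $L$. The blocks are
\[
B_0=P_0\,0^K P_0^R,\qquad B_1=P_1\,1^K P_1^R,\qquad \B_2=P_2\,\D^rP_2^R.
\]
Condition (S) is clear. By Stirling's formula, $|\D|^{1/(d\ell)}\to d$ as $\ell\to\infty$. At most $|\D|^{\lceil r/2\rceil}$ blocks of type $2$ are palindromes. Taking first $\ell$ and then $r$ large therefore gives the required number of blocks. It remains to prove rigidity.

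For $p=(p_a)_a\in\Z^d$, put $U(p)=p_0-p_2$, $V(p)=p_1-p_2$, and $N(p)=p_2$. Let $\Lambda$ be the lattice generated by the Parikh vectors $2t\one+Ke_0$, $8t\one+Ke_1$, and $n\one$ of the blocks. These vectors are linearly independent. On $\Lambda$, the values of $U$ and $V$ are multiples of $K$, and those of $N$ are even.

We place the path of a product of blocks so that the block boundaries lie in $\Lambda$. Its vertices then lie in
\[
Q=(Q_2\cup R_0\cup R_1)+\Lambda,\qquad R_0=t\one+[0,K]e_0,\quad R_1=4t\one+[0,K]e_1,
\]
where $Q_2$ is the set of Parikh vectors of prefixes of blocks of type $2$. Each of $Q_2+\Lambda$, $R_0+\Lambda$, and $R_1+\Lambda$ is invariant under $p\mapsto-p$. So, in a difference $q-p$ of points of $Q$, we may replace $(p,q)$ by $(-q,-p)$. This corresponds to reversing the product, and we call it \emph{reflection}.

On $Q_2$ we have $|U|,|V|\leq n$. Hence every point of $Q$ with $|U|,|V|\leq2K/3$ belongs to
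\[
Q^\circ=(Q_2\cup\pm R_0\cup\pm R_1)+n\Z\one .
\]
A \emph{section} is the set of points of $Q^\circ$ with a given value of $N$. We use two facts, both read directly from the blocks.
\begin{itemize}[itemsep=0pt]
\item[(G1)] Each section is a product of intervals, or has constant coordinate $p_0$, or has constant coordinate $p_1$. The first case covers the part $\D^r$. The sections $N=\pm t$ and $N=\pm4t$ are exactly $\pm R_0$ and $\pm R_1$. The sections $N=\pm(t+1)$ and $N=\pm(4t+1)$ are single points.
\item[(G2)] A path in $Q$ starting from a point of $\Lambda$, followed forwards or backwards, spells a product of blocks and meets $\Lambda$ exactly at their boundaries.
\end{itemize}
For (G2), note that the paths in $Q_2$ from $0$ to $n\one$ spell exactly the words of $\B_2$. Moreover, a point $t\one+je_0$ with $j\geq1$ has no neighbour in the adjacent sections, where $p_0\leq t$. The same argument applies to $R_1$. So the long runs can be entered or left only at their ends.

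\subsection{Recognizing the blocks}

Let $Y$ be admissible and let $\y\in\A(Y)$. Differences of vertices of $\y$ lie in $Q-Q$. By (G2), the next lemma implies (R0).

\begin{lemma}\label{lem:inQ}
Some translate of the path of $\y$ lies in $Q$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote the distance to $K\Z$. The description of $Q$ gives, for $p\in Q-Q$,
\begin{equation}\label{eq:thin}
\|U(p)\|>2n\ \text{ and }\ \|V(p)\|>2n\quad\Longrightarrow\quad p\in R_0-R_1+\Lambda .
\end{equation}
In this case $N(p)$ is even. Call a vertex of $\y$ a \emph{$2$-vertex} if it is followed by the letter $2$. Such vertices occur with bounded gaps. If $f$ is a $2$-vertex and $p$ is any vertex, then $N$ is odd on one of $p-f$ and $p-f-e_2$. Hence
\begin{equation}\label{eq:cross}
\min(\|U(p-f)\|,\|V(p-f)\|)\leq3n .
\end{equation}

Types $0$ and $1$ occur with bounded gaps in $Y$, so $U$ and $V$ tend to infinity along $\y$. They therefore take all residues modulo $K$. Fix a $2$-vertex $f_*$, and choose vertices $g_0$ and $g_1$ with $U(g_0-f_*)\equiv V(g_1-f_*)\equiv\lfloor K/2\rfloor\pmod K$. By \eqref{eq:cross}, we can apply \eqref{eq:thin} to $g_0-g_1$. So we can translate the path to have $g_0\in R_0+\Lambda$ and $g_1\in R_1+\Lambda$.

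Now $V(g_0)\equiv U(g_1)\equiv0$, and \eqref{eq:cross} gives $\|U(f_*)\|,\|V(f_*)\|\leq3n$. Thus $g_0$ and $g_1$ are within $4n$ of the midpoints of their runs, and every vertex has $\min(\|U\|,\|V\|)\leq6n$. Given any $2$-vertex $f$, choose a vertex $p$ with $\|U(p)\|>6n$ and $\|U(p-f)\|>3n$. Then $\|V(f)\|\leq9n$. Symmetrically $\|U(f)\|\leq9n$.

Put $K_0=\lfloor K/10\rfloor$, and call a vertex \emph{near} if $\|U\|,\|V\|\leq K_0$. Let $p$ be near, and write $g_0-p=q'-p'$ with $p',q'\in Q$. As $\|U(g_0-p)\|>2n$, one of $p'$ and $q'$ lies in $R_0+\Lambda$. By reflection we may assume that it is $q'$. Hence $p+je_0\in Q$ for some $|j|\leq K/2+4n$. Using $g_1$, we likewise find $p+j'e_1\in Q$ with $|j'|\leq K/2+4n$. Subtract a vector of $\Lambda$ so that $|U(p)|,|V(p)|\leq K_0$. The two points then lie in the same section of $Q^\circ$. In each of the three cases of (G1), this section also contains $p$.

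Finally, let $p$ be a vertex that is not near, say with $\|U(p)\|>K_0$. The factor from $p$ to the next $2$-vertex contains no $2$ and more than $L$ zeros. Being an abelian factor of a product of blocks, it is a power of $0$. The first near vertex after $p$ therefore has $U\equiv-K_0\pmod K$. It lies in $Q$, so it lies on a translate of $R_0$, at distance $K-K_0$ from its start. As $p$ comes fewer than $K-2K_0$ steps earlier, $p$ lies on the same run.
\end{proof}

\subsection{Reading the blocks}

Write $\y=sC_1C_2\cdots$ and $v=\tau(C_1\cdots C_i)$. Place the path so that $C_{i+1}$ starts at $0$, and let $o\in\Lambda$ be the end of $s$. The block $C_{i+1}$ begins with $H$. Let $q_0$, $q_1$, $q_2$ be the midpoints of its run $0^{3m}$, its run $1^{3m}$, and its middle run $2^m$. For a vertex $p$ of $s$, we call $(p,c)$ a \emph{test} in the following cases:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
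\item $p$ belongs to the part $\D^r$, and $c\in\{0,1,2\}$;
\item $p$ is one step before the suffix $P_0^R$ of $s$, and $c=1$;
\item $p$ is one step before the suffix $P_1^R$ of $s$, and $c=0$.
\end{enumerate}

\begin{lemma}\label{lem:test}
Let $(p,c)$ be a test, and let $q_c-p=q'-p'$ with $p',q'\in Q$. Up to reflection and a common translation by $\Lambda$, we have $p'=p+je_c$ and $q'=q_c+je_c$ for some $|j|\leq2\ell$.
\end{lemma}

\begin{proof}
Subtracting $o$ from $p$ and $p'$, we may assume that $o=0$. Then $|U(p)|,|V(p)|\leq\ell$. We call any point satisfying these inequalities \emph{diagonal}. Translate $p'$ and $q'$ so that $|U(q')|,|V(q')|\leq K/2$. Both points now lie in $Q^\circ$. Modulo $n\one$, a non-diagonal point of $Q^\circ$ lies on $\pm R_0$, on $\pm R_1$, or on $\pm H$, where we identify $H$ with its path.

In the coordinates $(U/m,V/m)$, the path of $H$ is the polygon
\[
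(0,0),\ (-1,-1),\ (2,-1),\ (1,-2),\ (1,1),\ (0,0),
\]
and $\pm R_0$, $\pm R_1$ lie on the axes. The points $q_0$, $q_1$, $q_2$ become $(\frac12,-1)$, $(1,-\frac12)$, $(\frac32,-\frac32)$. In the maximum norm, each is at distance at least $\frac12$ from the other sides of the polygon, from the negative of the polygon, from the axes, and from the diagonal points.

Suppose that one of $p'$ and $q'$ is diagonal. By reflection, let it be $p'$. Then $U$ and $V$ differ by at most $2\ell<m/2$ between $q'$ and $q_c$. So, modulo $n\one$, the point $q'$ lies on the run containing $q_c$, as required.

Suppose that neither is diagonal. Modulo $n$, we have $|N|\leq3m$ on $\pm H$, while $N=\pm t$ or $\pm4t$ on the long runs. So $N(q'-p')$ is within $6m$ of one of
\[
0,\ \pm t,\ \pm2t,\ \pm3t,\ \pm4t,\ \pm5t,\ \pm8t \pmod n .
\]
In case (a) this is impossible, since $N(q_c-p)$ is at distance at least $10t-3m$ from $n\Z$.

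In case (b), $N(p)$ is $-t$ or $-t-1$, and $|V(p)|\leq1$. Only the value $t$ in the list is possible. After reflection and modulo $n\one$, this forces $p'\in-R_0$ and $q'\in\pm H$. Thus $N(q')$ is $2m$ or $2m+1$, and $V(q')$ is within $1$ of $-m/2$. So $q'$ lies on the run $1^{3m}$, within one step of $q_1$.

In case (c) we similarly get $p'\in-R_1$ and $q'\in\pm H$. Then $N(q')$ is $m$ or $m+1$, and $U(q')$ is within $1$ of $m/2$. So $q'$ lies on the run $0^{3m}$, within one step of $q_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
It remains to verify (R1) and (R2). Let $(p,c)$ be a test. Since $\y\in\A(Y)$, Lemma~\ref{lem:test} gives a sequence in $Y$ whose path passes through $p+je_c$ and $q_c+je_c$, with $|j|\leq2\ell$. The second point forces a block boundary at $0$.

In cases (b) and (c), the description of the sections in (G1) gives $j=0$. In case (a), the point $p+je_c$ lies in the same translate of $Q_2$ as $p$, between the sections from which the runs $\pm R_1$ branch off. In each case the block containing $p+je_c$ ends at $o$, and in case (a) it has type $2$. By linear independence, the blocks between $o$ and $0$ have a type word equivalent to $v$.

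For (R1) we may assume that $s$ is longer than $P_0^R$. Test (b) produces a block of type $0$ if $s$ is a suffix of $B_0$, and a block of type $1$ or $2$ otherwise. This suffices unless $P_1^R$ is a proper suffix of $s$. In that case test (c) produces a block of the same type as the blocks ending in $s$.

For (R2), suppose that $v$ pins $C$, and place the path of $C$ to end at $o$. Let $p$ be a vertex of $s$ in the part $\D^r$. By the tests (a), the path of $C$ contains points $p+j_ce_c$ for $c=0,1,2$. If all three $j_c$ were non-zero, two would have the same sign. The corresponding points would be incomparable in the coordinatewise order, which is impossible on a path. So $p$ is a vertex of $C$. Hence $s$ is a suffix of $C$.
\end{proof}

\section{Encoding ergodic systems}\label{sec:encoding}

We now choose the derived systems so that their free places encode a given ergodic system. The method follows the classical pattern of marker constructions and nested blocks \cite{HK,Krieger,DGS}. Its input is the following theorem, due to Krieger \cite{Krieger} for $\Z$ and to Rosenthal \cite{Rosenthal} in general; see also \cite{Weiss} and \cite[Lemma~2.17]{DWWZ}.

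\begin{theorem}\label{thm:JK}
Every free ergodic measure-preserving action of a countably infinite amenable group with finite entropy is isomorphic to a uniquely ergodic subshift on that group, over a finite alphabet.
\end{theorem}

\subsection{Models and tiles}

Let $\Gamma$ be a finite alphabet with an involution $a\mapsto\bar a$. Define $S$ on $\Gamma^\Z$ by $(Sz)_i=\overline{z_{-1-i}}$.

\begin{lemma}\label{lem:model}
Let $T$ be aperiodic and ergodic, with finite entropy. There is a subshift $Z=SZ$ over such an alphabet, with topological entropy $h(T)$ and an invariant measure $\mu$ isomorphic to $T$, which has the following property. For every $M$ there is a clopen set $O=SO$ which each $\sigma$-orbit in $Z$ visits with bounded gaps, all at least $M$. If $T$ is reversible, then $Z$ can be taken uniquely ergodic.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:JK} gives a uniquely ergodic model $Z_0$ of $T$. Passing to the support of its measure makes it minimal. In general, we add a disjoint barred copy of the alphabet and put $Z=Z_0\cup SZ_0$.

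If $T$ is reversible, then $T$ and its reversing involution generate an ergodic action of the infinite dihedral group, of finite entropy. Each reflection fixes at most one point of an infinite $T$-orbit. By Poincar\'e recurrence, the action is therefore free almost everywhere. Apply Theorem~\ref{thm:JK} to this action and group the coordinates in pairs. We obtain a subshift $Z$ with a unique measure $\mu$ invariant under both $\sigma$ and $S$, where the bar exchanges the entries of a pair. If $\nu$ is $\sigma$-invariant, then $(\nu+S\nu)/2=\mu$, and ergodicity gives $\nu=\mu$. Replace $Z$ by the support of $\mu$, which is minimal.

In both cases the entropy is given by the variational principle. Choose a point fixed by no non-trivial element of $\langle\sigma,S\rangle$, and a sufficiently small clopen neighbourhood $O'$ of it. Then $O=O'\cup SO'$ has the required property.
\end{proof}

An \emph{$L$-tile} is a triple $\theta=(I,\epsilon,\lambda)$, where $I\subset\Z$ is an interval of length $L$, $\epsilon\in\{+,-\}$ is a \emph{sign}, and $\lambda\in\Gamma$ is a \emph{label}. Its mirror image is $\theta^*=(-1-I,-\epsilon,\lambda)$.

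\begin{definition}
Let $\B$ be a block system whose blocks of type $2$ have length $L$. An \emph{encoder} assigns a block $\Phi(z,\theta)\in\B_2$ to each $z\in Z$ and each $L$-tile $\theta=(I,\epsilon,\lambda)$, so that:
\begin{itemize}[itemsep=0pt]
\item $\Phi$ is continuous in $z$, and is unchanged when $z$ and $\theta$ are shifted together;
\item $\Phi(Sz,\theta^*)=\Phi(z,\theta)^R$;
\item the word $\Phi(z,\theta)$ determines $\epsilon$, $\lambda$, and the word $z|_I$.
\end{itemize}
\end{definition}

Given $L$ and $M\geq2L$, fix a set $O$ as in Lemma~\ref{lem:model}. Call $i$ a \emph{marker} of $z$ if $\sigma^iz\in O$. For consecutive markers $i<i'$ and $0\leq j<\lfloor(i'-i)/(2L)\rfloor$, take the interval $[i+jL,i+(j+1)L)$ with sign $+$ and the interval $[i'-(j+1)L,i'-jL)$ with sign $-$. Give them all one fixed default label. These are the \emph{natural tiles} of $z$. The natural tiles of $Sz$ are their mirror images.

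The adjacent natural tiles around one marker form a \emph{chain}. Consecutive chains are fewer than $2L$ positions apart.

\begin{lemma}\label{lem:step}
Let $\B$ have an encoder $\Phi$, let $L\geq 2$ be coprime to $L_1=|B_1|$, and let $0<\delta<1$. There is an $M$ such that the natural tiles miss a set of density at most $\delta$, and such that the following holds for some arbitrarily large $\alpha$ and even $\beta$, and any choice of $E_1,\dots,E_\beta$.

The derived system again has coprime lengths for types $1$ and $2$, and it has an encoder $\Phi'$. Each word $\Phi'(z,(I,\epsilon,\lambda))$ is a product of $B_0$, $B_1$, the $E_i$, and values of $\Phi$. When it is written on $I$, all but $\delta|I|$ positions lie in natural tiles $\theta$ of $z$ occupied by the sub-blocks $\Phi(z,\theta)$.
\end{lemma}

\begin{proof}
Put $\eta=\delta/(6L_1)$ and take $M\geq8L^2/\eta$. The natural tiles miss a set of density at most $2L/M\leq\delta$.

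By Dirichlet's theorem, there are arbitrarily large $\alpha$ for which $p=(\alpha+1)L_1+L$ is prime. Choose an even $\beta\in[\alpha/\eta,2\alpha/\eta]$ such that $p$ does not divide $|B_1'|=2|B_0|+\beta L$. The new blocks of type $2$ have length $L'=|B_1'|+p$, which is coprime to $|B_1'|$. For large $\alpha$ we have
\[
L'\leq2\beta L\qquad\text{and}\qquad \kappa:=L'-(\beta-3)L\leq2\alpha L_1 .
\]

We define $\Phi'(z,(I,+,\lambda))$; the sign $-$ is then given by the mirror rule. We fill the part $W$ from left to right. Take the first chain ending to the right of the current position. Lay fewer than $L$ copies of $B_1$, so that the position becomes congruent modulo $L$ to the marker of this chain. Then lay intervals of length $L$ up to the end of the chain, unless that end has already been passed. Repeat with the next chain. Stop as soon as $\beta-3$ intervals have been laid, and complete $W$ with the remaining copies of $B_1$.

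At most $L'/M+4$ chains are treated. They use at most
\[
L(L'/M+4)\leq\alpha/2+4L\leq\alpha-3
\]
copies of $B_1$, so the procedure is well defined. At most one interval per chain is not the interval of a natural tile, so there are at most $\alpha$ such intervals.

Give the natural intervals their natural signs and labels, and give the others the sign $+$ and the default label. Then make two changes. The first and last intervals receive the sign $+$. The first $\kappa+1$ intervals receive as labels the letter $\lambda$, followed by the $\kappa$ letters of $z$ at the positions of $I$ not covered by the intervals. On each resulting tile $\theta$, write $\Phi(z,\theta)$.

From this block we can recover its decomposition over $\B$, and hence all its tiles and the letters of $z$ under them. The first and last tiles give the sign. After reversing if that sign is $-$, the labels give $\lambda$ and the remaining letters of $z|_I$. So $\Phi'$ is an encoder. The number of positions outside unchanged natural tiles is at most $\kappa+(\alpha+\kappa+2)L\leq6\alpha L_1L\leq\delta L'$.
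\end{proof}

\subsection{Proofs of Theorems~\ref{thm:one} and~\ref{thm:closed}}

We first prove that (i) implies (ii). A uniformly recurrent word omits some finite word, so its invariant measures have entropy less than $\log d$. The reversals of its factors define a minimal subshift contained in $\A(\x)$. In Theorem~\ref{thm:one}(i), this subshift must be $\Omega(\x)$. Reversal of two-sided words then preserves the unique invariant measure, so $T$ is reversible.

Conversely, let $h(T)<\log d$, and take $Z$ and $\mu$ from Lemma~\ref{lem:model}. Apply Proposition~\ref{prop:base} with $h(T)<h<\log d$ to obtain $\B^0$. If $L$ is large, the pairs consisting of a factor of $Z$ of length $L$ and a label can be mapped injectively into a set of blocks of type $2$ which is disjoint from its reversal. This defines an encoder $\Phi_0$ for the sign $+$, and the mirror rule defines it for the sign $-$.

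Apply Lemma~\ref{lem:step} repeatedly, with $\delta_k=2^{-k-1}$. We obtain systems $\B^k$, encoders $\Phi_k$, and natural tiles of each level $k$. The prescribed blocks, and how large $\alpha$ and $\beta$ must be, are specified below. Let $\x=\lim_kB_0^{(k)}$. Let $f_k(z)$ be the two-sided word reading $\Phi_k(z,\theta)$ on each natural tile $\theta$ of level $k$, and a blank symbol elsewhere. The map $f_k$ is continuous and commutes with $\sigma$.

\begin{claim}\label{claim:iso}
The limit $\pi(z)=\lim_kf_k(z)\in\Sigma_d^\Z$ exists for $\mu$-almost every $z$, and $\pi$ is an isomorphism from $\mu$ to $\nu=\pi\mu$.
\end{claim}

\begin{proof}
Consider the event that the origin lies in a natural tile $\theta$ of level $k$, and that $\Phi_k(z,\theta)$ is written there as a sub-block of the block on a natural tile of level $k+1$. By Lemma~\ref{lem:step} and the ergodic theorem, it has probability at least $1-\delta_k-\delta_{k+1}$. By the Borel--Cantelli lemma, it holds almost surely for all large $k$. The corresponding intervals $I_k$ are nested and grow in both directions. Hence $\pi(z)$ exists, and $\pi(z)|_{I_k}$ is a value of $\Phi_k$ which determines $z|_{I_k}$.

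The word $\pi(z)$ has a unique decomposition into $k$-blocks. For $k=0$, the runs $0^K$ locate the blocks of type $0$, and no block is a prefix or suffix of another. At each later level, the boundaries are the places between two consecutive blocks of type $0$. So $\pi(z)$ determines $I_k$ for all large $k$, and hence determines $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
At each step take $\beta\geq2|\B_2^k|$, and let $E_1,\dots,E_{\beta/2}$ include all $k$-blocks of type $2$. By Proposition~\ref{prop:tower}, $\x$ is uniformly recurrent, $\A(\x)=\Omega(\x)$, and every block is a factor of $\x$. So $\nu$ is an invariant measure of $\x$. It is isomorphic to $T$ by Claim~\ref{claim:iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Now $T$ is reversible, so we take $Z$ uniquely ergodic. At step $k$, choose the $E_i$ among the values of $\Phi_k$. This is possible because these values are closed under reversal. Then, for every $k$, the word $\x$ is a product of $B_0^{(k)}$, $B_1^{(k)}$, and values of $\Phi_k$.

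Let $\nu_k=f_k\mu$. Then $\nu_k[u]\to\nu[u]$ for every word $u$, where $[u]$ is its cylinder. The map $f_k$ is fixed before $\alpha$ and $\beta$ are chosen at step $k$. By unique ergodicity of $Z$, we can take them so large that the following two conditions hold.
\begin{itemize}[itemsep=0pt]
\item In every window of every $f_k(z)$ as long as a value of $\Phi_{k+1}$, each word $u$ with $|u|\leq k$ has frequency within $\delta_k$ of $\nu_k[u]$.
\item The two copies of $B_0^{(k)}$ occupy a proportion at most $\delta_k$ of $B_0^{(k+1)}$ and of $B_1^{(k+1)}$.
\end{itemize}
Fix $u$. A value of $\Phi_{k+1}$ differs from a window of some $f_k(z)$ in a proportion at most $\delta_k$ of its positions. So the frequency of $u$ in these values tends to $\nu[u]$, uniformly as $k\to\infty$. The same then holds for $B_1^{(k+2)}$, which consists mostly of such values, and for $B_0^{(k+3)}$, which consists mostly of copies of $B_1^{(k+2)}$.

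Therefore $u$ has uniform frequency $\nu[u]$ in $\x$. So $\x$ is uniquely ergodic with measure $\nu$. Claim~\ref{claim:iso} and Proposition~\ref{prop:tower}(i) complete the proof.
\end{proof}

\section{Measures of small entropy in abelian closures}\label{sec:zero}

In this section $\x$ is an arbitrary word over $\Sigma_d$. Membership in $\A(\x)$ is a condition on \emph{pairs} of vertices. We show that, once a sparse set of vertices is revealed, the conditions on the other vertices have bounded range. These vertices can then be chosen by a deterministic rule. The idea of revealing a few elements in order to exclude most conflicts comes from the container method of Kleitman and Winston \cite{KW}. We combine it with the mass transport principle (see \cite{BLPS}).

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The \emph{rank} of a point of $\Z^d$ is the sum of its coordinates. Two points of different ranks \emph{conflict} if the higher minus the lower is not the Parikh vector of a factor of $\x$. Thus a word has only abelian factors of $\x$ exactly when its path has no conflicts.

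Take a random two-sided word distributed according to any invariant measure on $\A(\x)$. Let $(P_i)_{i\in\Z}$ be its path, with $P_0=0$. Fix a large integer $L$. Independently, let $J_1$ be a uniformly random coset of $L\Z$, and let $J_2$ contain each integer independently with probability $1/L$.

A \emph{candidate} is a point lying coordinatewise between $P_i$ and $P_{i+L}$ for some $i\in J_1$. There are at most $(L+1)^d$ candidates of each rank. A \emph{survivor} is a candidate which conflicts with no $P_j$, $j\in J_2$. Every $P_i$ is a survivor.

\begin{claim}
Almost surely, $P_0$ conflicts with only finitely many survivors.
\end{claim}

\begin{proof}
Condition on the path and on $J_1$. A candidate which conflicts with exactly $k$ vertices of the path survives with probability $(1-1/L)^k$. This is zero if $k=\infty$, and $k(1-1/L)^k\leq L$ for finite $k$. Let $g(i,j)$ count the survivors of rank $i$ which conflict with $P_j$. By stationarity, $\mathbb{E}\,g(i,j)$ depends only on $j-i$. Hence
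\[
\sum_i\mathbb{E}\,g(i,0)=\sum_j\mathbb{E}\,g(0,j)\leq L(L+1)^d.\qedhere
\]
\end{proof}

Call a survivor \emph{$R$-local} if it conflicts with no survivor whose rank differs from its own by more than $R$. By the claim, we can fix $R$ such that $P_0$ is $R$-local with probability at least $1-1/L$. Let $J_3$ be the set of $i$ for which $P_i$ is not $R$-local. Let $J_4$ be an independent, uniformly random translate of $[1,R]+RL\Z$. The union $J$ of the four sets has density at most $4/L$.

Define a stationary process $\xi$ as follows. For $i\notin J$, the symbol $\xi_i$ is blank. For $i\in J$, it records which of the four sets contain $i$, together with $P_{i'}-P_i$, where $i'\leq i+L$ is the next element of $J$. There are at most $16(L+1)^d$ non-blank symbols. So the entropy of $\xi$ is $O(L^{-1}\log L)$. Up to a common translation, $\xi$ determines the vertices $P_j$ for $j\in J$, the survivors, and which survivors are $R$-local.

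In each gap of $J_4$, consider the paths joining the two given end vertices which satisfy three conditions:
\begin{itemize}[itemsep=0pt]
\item they pass through $P_j$ for each $j\in J$ in the gap;
\item their other vertices are $R$-local survivors;
\item their vertices conflict neither with each other nor with any $P_j$, $j\in J$.
\end{itemize}
The original path satisfies these conditions. Replace it, in each gap, by the lexicographically least path that does.

New vertices in different gaps are $R$-local survivors whose ranks differ by more than $R$, so they do not conflict. Hence the whole new path has no conflicts. The word it spells is a measurable function of $\xi$ commuting with the shift. Its distribution is an invariant measure on $\A(\x)$ of entropy $O(L^{-1}\log L)$, and $L$ is arbitrary.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

Over two letters, a uniformly recurrent aperiodic word is determined by its abelian factors only if it is Sturmian. We have shown that over three or more letters such words realize every reversible aperiodic ergodic system which fits into the alphabet. We have also seen that the two forms of the question in \cite{PW} have different answers. By Theorem~\ref{thm:zero}, every word of positive entropy given by Theorem~\ref{thm:one} satisfies $\A(\x)\neq\Omega(\x)$, although $\A(\x)$ contains no second minimal subshift.

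Our characterizations are up to isomorphism, and they leave one case undecided. A uniformly recurrent, uniquely ergodic word with $\A(\x)=\Omega(\x)$ is reversible and has entropy zero, but we do not know whether these conditions are sufficient.

\begin{openproblem}
Which reversible ergodic systems of entropy zero are isomorphic to a uniformly recurrent, uniquely ergodic word with $\A(\x)=\Omega(\x)$?
\end{openproblem}

Nor do the results give a test for an individual word.

\begin{openproblem}
Is it decidable whether a fixed point $\x$ of a given primitive morphism satisfies $\A(\x)=\Omega(\x)$?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{ADMOP} J.~Acharya, H.~Das, O.~Milenkovic, A.~Orlitsky, and S.~Pan. String reconstruction from substring compositions. \emph{SIAM J. Discrete Math.}, 29:1340--1371, 2015.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.}, 9:29--66, 1999.

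\bibitem{DGS} M.~Denker, C.~Grillenberger, and K.~Sigmund. \emph{Ergodic Theory on Compact Spaces}. Lecture Notes in Math. 527, Springer, 1976.

\bibitem{DWWZ} T.~Downarowicz, B.~Weiss, M.~Wi\c{e}cek, and G.~Zhang. Universality of $G$-subshifts with specification. arXiv:2504.13307, 2025.

\bibitem{FP} G.~Fici and S.~Puzynina. Abelian combinatorics on words: a survey. arXiv:2207.09937, 2022.

\bibitem{HK} F.~Hahn and Y.~Katznelson. On the entropy of uniquely ergodic transformations. \emph{Trans. Amer. Math. Soc.}, 126:335--360, 1967.

\bibitem{HSZ} T.~Hejda, W.~Steiner, and L.~Q. Zamboni. What is the abelianization of the Tribonacci shift? Workshop on Automatic Sequences, Li\`ege, 2015.

\bibitem{Jewett} R.~I. Jewett. The prevalence of uniquely ergodic systems. \emph{J. Math. Mech.}, 19:717--729, 1970.

\bibitem{KPW18} J.~Karhum\"aki, S.~Puzynina, and M.~A. Whiteland. On abelian subshifts. In \emph{DLT 2018}, Lecture Notes in Comput. Sci. 11088, pages 453--464. Springer, 2018.

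\bibitem{KPW24} J.~Karhum\"aki, S.~Puzynina, and M.~A. Whiteland. On abelian closures of infinite non-binary words. \emph{Discrete Math.}, 347(9):114069, 2024.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without $4$-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{Krieger} W.~Krieger. On unique ergodicity. In \emph{Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability}, pages 327--346. Univ. California Press, 1972.

\bibitem{PW} S.~Puzynina and M.~A. Whiteland. Abelian closures of infinite binary words. arXiv:2008.08125, 2020.

\bibitem{Rosenthal} A.~Rosenthal. Finite uniform generators for ergodic, finite entropy, free actions of amenable groups. \emph{Probab. Theory Related Fields}, 77:147--166, 1988.

\bibitem{SW} O.~Shilon and B.~Weiss. Universal minimal topological dynamical systems. \emph{Israel J. Math.}, 160:119--141, 2007.

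\bibitem{Weiss} B.~Weiss. On the Jewett--Krieger theorem for amenable groups. arXiv:2501.04445, 2025.

\end{thebibliography}

\end{document}
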